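\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newenvironment{citethm}[1]{\par\medskip\noindent{\bfseries Theorem \ref{#1}.} \itshape}{\par\medskip}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}

\title{Calabi-Yau threefolds with Picard number two,\\ their K\"ahler cone and Pell's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\"uhnel proved that a Calabi-Yau hypersurface $X$ with $\rho(X)=2$ in a $\PP^2$-bundle $Z$ over $\PP^2$ has a rational K\"ahler cone, provided that $h^0(-K_Z)>1$. We give a short proof based on the Riemann-Roch formula and Pell's equation. It also shows that the condition on $h^0(-K_Z)$ can be dropped.
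\end{abstract}

\section{Introduction}

By a Calabi-Yau threefold we mean a connected compact K\"ahler threefold $X$ with trivial canonical bundle and $H^1(\cO_X)=0$. Serre duality gives $H^2(\cO_X)=0$, so $X$ is projective and $\rho(X)=h^{1,1}(X)$.

A conjecture of Wilson, recalled in \cite{k1}, predicts that the K\"ahler cone $K(X)$ is rational polyhedral as soon as $c_2(X)$ is positive on all non-zero nef classes. For $\rho(X)=2$, Oguiso \cite{og} showed that the rationality of both boundary rays would follow from the Morrison-Kawamata cone conjecture. K\"uhnel \cite{k1,k2} studied the question for anticanonical hypersurfaces in projective bundles over projective spaces. Our aim is a simple proof of the main theorem of \cite{k1}:

\begin{citethm}{rat}
Let $\cE$ be a vector bundle of rank $3$ on $\PP^2$, put $Z=\PP(\cE)$, and let $X\in|-K_Z|$ be a Calabi-Yau threefold with $\rho(X)=2$. If $h^0(-K_Z)>1$, then both rays of $\partial K(X)$ are rational.
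\end{citethm}

The proof in \cite{k1}, the only one we know of, compares $K(X)$ with $K(Z)$. It uses a theorem of Koll\'ar on Fano fourfolds, a study of the anticanonical contraction of $Z$, a list of possible splitting types of $\cE$ and the classification of uniform bundles.

We need none of these. The bundle $\cE$ enters only through its Chern classes. If a boundary ray is irrational, then line bundles $L$ lying just outside it have $h^0(L)=h^2(L)=0$, hence $\chi(L)\le0$. This forces the ray to be a quadratic irrational zero of the cubic form. Pell's equation then supplies line bundles so close to the ray that $L^3$ grows only linearly, like $L.c_2(X)$. The second term turns out to dominate in the Riemann-Roch formula, so that $\chi(L)>0$.

A few more values of a binary quadratic form settle the case left open in \cite{k1}:

\begin{citethm}{ratall}
Theorem \ref{rat} remains true without the assumption $h^0(-K_Z)>1$.
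\end{citethm}

In particular, the bound $c_3(X)\le-54$ of \cite{k1} is not needed for rationality. At the end we recover in a few lines the positivity of $c_2(X)$, which is also due to K\"uhnel. We do not reprove his results on $K(Z)$ and $h^0(-K_Z)$.

Several ingredients have earlier sources. The plan of producing an effective non-nef divisor by Riemann-Roch and then applying the cone theorem is that of Wilson's Key Lemma \cite{wi}. That lemma concerns classes of positive cube, whereas the line bundles we need have negative cube. Parts (i) and (iii) of Lemma \ref{outside} are well known \cite{ka,wi}. The restriction to a surface in part (ii) is a standard device; compare \cite[\S2]{lop} and \cite[Lemma 2.2]{li}. The arithmetic of the cubic form was used to find nef divisors in \cite{wi,hw,df}, and Lemma \ref{pell} is classical. The invariant $\gamma$ and the numbers in Lemma \ref{numbers} appear, in another basis, in \cite{k1}. We prove all of these lemmas below. The step we have not found in the literature is Lemma \ref{gap}.

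\section{Notation}

Line bundles are written additively, and $\PP(\cE)$ is the bundle of one-dimensional quotients of $\cE$.

\begin{center}
\begin{tabular}{|l|l|}
\hline
$N^1(X)$ & real divisor classes modulo numerical equivalence $\equiv$\\
$K(X)$, $\overline{K(X)}$ & the ample cone and the nef cone in $N^1(X)$\\
$\overline{NE}(X)$ & the closed cone of curves, dual to $\overline{K(X)}$\\
rational ray & a ray spanned by the class of a line bundle\\
$h$ & the class of a line in $\PP^2$\\
\hline
\end{tabular}
\end{center}

Besides the theorems of Bertini and Riemann-Roch and Kodaira vanishing, we use three standard results.
\begin{itemize}
\item The cone theorem \cite[Theorem 3.7]{km}: if $(X,\Delta)$ is a projective klt pair with $\Delta$ effective, then every $(K_X+\Delta)$-negative extremal ray of $\overline{NE}(X)$ is spanned by a curve.
\item The Nakai criterion for real classes (\cite{cp}, \cite[Theorem 2.3.18]{la}), for surfaces only: a real class $D$ on a smooth projective surface is ample if $D^2>0$ and $D.C>0$ for all curves $C$.
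\item Pell's equation: if the positive integer $d$ is not a square, then $x^2-dy^2=1$ has a solution in positive integers.
\end{itemize}

\section{Irrational rays of the K\"ahler cone}

Let $X$ be a Calabi-Yau threefold with $\rho(X)=2$, and let $\pi:X\to\PP^2$ be a surjective morphism. The class $H:=\pi^*h$ is non-zero and nef with $H^3=0$, so it spans one ray of $\partial K(X)$. Let $D$ span the other one. We first look at the line bundles beyond $D$.

\begin{lemma}\label{outside}
Assume that the ray of $D$ is irrational and that $D^2.H>0$. Let $L$ range over the line bundles with $L\equiv a(D-sH)$ for real numbers $a,s>0$. Then:
\begin{enumerate}
\item[(i)] $H^0(L)=0$;
\item[(ii)] there is an $\varepsilon>0$ such that $\chi(L)\le0$ whenever $s<\varepsilon$;
\item[(iii)] $D^3=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Intersection with a curve $C$ is a non-zero rational linear form on the plane $N^1(X)$, so its kernel is a rational line. Hence
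\begin{equation}\label{strict}
D.C>0\quad\text{for every curve }C\subset X.
\end{equation}

(i) The cone $\overline{NE}(X)$ has an extremal ray $R$ on which $D$ vanishes and $H$ is positive. Thus $L$ is negative on $R$. If $\Delta\in|L|$, then $(X,\mu\Delta)$ is klt for small rational $\mu>0$. As $K_X=0$, the cone theorem shows that $R$ is spanned by a curve, contrary to (\ref{strict}).

(ii) The preimage $S$ of a general line is a smooth irreducible surface, and $K_S=H|S$. By (\ref{strict}) and $D^2.S>0$, the class $D|S$ is ample. Choose $\varepsilon>0$ such that $(D-\varepsilon H)|S$ is still ample, and let $s<\varepsilon$. Then $(L+kH)|S$ is ample for every integer $k\ge0$. By Kodaira vanishing, the first term of the exact sequence
$$H^1\bigl(S,K_S+(L+kH)|S\bigr)\to H^2(X,L+kH)\to H^2(X,L+(k+1)H)$$
is zero. So $H^2(L)$ injects into $H^2(L+kH)$ for all $k\ge 0$. For $k>as$ the bundle $L+kH$ is ample, whence $H^2(L)=0$. Together with (i) this gives $\chi(L)=-h^1(L)-h^3(L)\le0$.

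(iii) Since $D$ is nef, $D^3\ge0$. If $D^3>0$, the density of rational rays gives an $L$ with $s<\varepsilon$ and $L^3>0$. Then $\chi(mL)>0$ for large $m$, contrary to (ii).
\end{proof}

To exploit (ii) further we need lattice points very close to the ray, all on the same side of it.

\begin{lemma}\label{pell}
Let $t'<t$ be conjugate real quadratic irrationals, and let $\Lambda\subset\QQ^2$ be a lattice of rank two. Suppose that $(a,b)\in\Lambda$ satisfies $t'a<b<ta$. Then there are $(a_n,b_n)\in\Lambda$ with $a_n\to\infty$, $b_n<ta_n$, $b_n/a_n\to t$ and
$$(b_n-ta_n)(b_n-t'a_n)=(b-ta)(b-t'a).$$
\end{lemma}

\begin{proof}
The map $(a,b)\mapsto b-ta$ identifies $\Lambda$ with a lattice $M$ of rank two in the field $\QQ(t)=\QQ(\sqrt d)$. After multiplying the integer $d$ by a square we have $\sqrt d\,M\subset M$. Take positive integers with $x^2-dy^2=1$ and put $u=x-y\sqrt d$. Then $0<u<1$, the conjugate of $u$ is $u^{-1}$, and $uM\subset M$. Define $(a_n,b_n)\in\Lambda$ by the first of the two conjugate equations
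$$b_n-ta_n=u^n(b-ta),\qquad b_n-t'a_n=u^{-n}(b-t'a).$$
The first expression is negative and tends to $0$, the second tends to $+\infty$, and their product is constant. Subtracting gives $(t-t')a_n\to\infty$, and the claims follow.
\end{proof}

\section{Hypersurfaces in $\PP^2$-bundles over $\PP^2$}

From now on $\cE$ is a bundle of rank $3$ on $\PP^2$, with projection $p:Z=\PP(\cE)\to\PP^2$, and $X\in|-K_Z|$ is a Calabi-Yau threefold with $\rho(X)=2$. We regard the Chern classes of $\cE$ as integers and put
$$c:=c_1(\cE),\qquad \gamma:=c^2-3c_2(\cE),\qquad H:=p^*h,\qquad \eta:=\cO_Z(1)-\tfrac c3H.$$
The restrictions of $H$ and $\eta$ to $X$ keep their names. The class $a\eta+bH$ is represented by a line bundle whenever $(a,b)$ belongs to the lattice
$$\Lambda:=\{(a,b)\mid a\in\ZZ,\ b\in\tfrac{ac}3+\ZZ\}.$$

\subsection{Intersection numbers}

\begin{lemma}\label{numbers}
We have $-K_Z\equiv3(\eta+H)$, and on $X$:
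\begin{enumerate}
\item[(i)] $H^3=0$, $\ \eta.H^2=\eta^2.H=3$, $\ \eta^3=\gamma$;
\item[(ii)] $H.c_2(X)=36$, $\ \eta.c_2(X)=36+2\gamma$;
\item[(iii)] $c_3(X)=-6\gamma-162$, and therefore $\gamma\ge-27$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\QQ$-twist of $\cE^\vee$ by $\frac c3h$ has total Chern class $1-\frac\gamma3h^2$. By the relative Euler sequence,
$$c(T_{Z|\PP^2})=c\bigl(p^*\cE^\vee\otimes\cO_Z(1)\bigr)=(1+\eta)^3-\tfrac\gamma3H^2(1+\eta).$$
This bundle has rank two, so the part of degree three vanishes: $\eta^3=\frac\gamma3\eta H^2$. Hence on $Z$ we have $\eta^2H^2=1$, $\eta^3H=0$, $\eta^4=\frac\gamma3$. Multiplying the total Chern class by $p^*c(\PP^2)=1+3H+3H^2$ gives
\begin{align*}
c_1(Z)&=3(\eta+H),\\
c_2(Z)&=3\eta^2+9\eta H+(3-\tfrac\gamma3)H^2,\\
c_3(Z)&=9\eta^2H+9\eta H^2.
\end{align*}
Now (i) follows from $X\equiv3(\eta+H)$. The normal bundle sequence and $c_1(X)=0$ yield $c_2(X)=c_2(Z)|X$, which gives (ii), and
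$$c_3(X)=c_3(Z)|X-3(\eta+H).c_2(X)=54-(216+6\gamma).$$
Finally, $c_3(X)=2(\rho(X)-h^{1,2}(X))\le4$ and $\gamma$ is an integer.
\end{proof}

Introduce the quadratic form
$$q(a,b):=\gamma a^2+9ab+9b^2,$$
so that $(a\eta+bH)^3=a\,q(a,b)$ on $X$. For a line bundle $L\equiv a\eta+bH$ with $a\ne0$, the Riemann-Roch formula $\chi(L)=\frac16L^3+\frac1{12}L.c_2(X)$ becomes
\begin{equation}\label{rr}
\frac{6\chi(L)}a=q(a,b)+18+\gamma+18\,\frac ba.
\end{equation}

By (i), the classes $\eta,H$ form a basis of $N^1(X)$, and $\pi:=p|X$ is surjective. Intersecting with $H^2$ shows that nef classes have $a\ge0$. So $\overline{K(X)}$ is spanned by $H$ and a class
$$D=\eta+tH,\qquad t\in\RR.$$
Since $D^2.H=3+6t\ge0$, we have $t\ge-\frac12$. We must show that $t$ is rational.

\subsection{Rationality of the boundary}

The main point is that an irrational $t$ prevents $q$ from taking small negative values.

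\begin{lemma}\label{gap}
Assume that $t$ is irrational. Then $\gamma=-9t(t+1)$, and every $(a,b)\in\Lambda$ with $a>0$ and $q(a,b)<0$ satisfies
\begin{equation}\label{key}
-q(a,b)\ \ge\ 18+9t(1-t).
\end{equation}
\end{lemma}

\begin{proof}
We have $t>-\frac12$, so $D^2.H>0$ and Lemma \ref{outside} applies. Its part (iii) says $q(1,t)=0$, that is, $\gamma=-9t(t+1)$. Thus $t$ is a quadratic irrational with conjugate $t'=-1-t<t$, and
$$q(a,b)=9(b-ta)(b-t'a).$$
The assumptions on $(a,b)$ give $t'a<b<ta$. Take the pairs $(a_n,b_n)$ of Lemma \ref{pell} and line bundles
$$L_n\equiv a_n\eta+b_nH=a_n\bigl(D-(t-b_n/a_n)H\bigr).$$
For large $n$, Lemma \ref{outside}(ii) and (\ref{rr}) give
$$0\ \ge\ \frac{6\chi(L_n)}{a_n}=q(a,b)+18+\gamma+18\,\frac{b_n}{a_n}.$$
In the limit, $-q(a,b)\ge18+\gamma+18t=18+9t(1-t)$.
\end{proof}

\begin{thm}\label{rat}
Let $\cE$ be a vector bundle of rank $3$ on $\PP^2$, put $Z=\PP(\cE)$, and let $X\in|-K_Z|$ be a Calabi-Yau threefold with $\rho(X)=2$. If $h^0(-K_Z)>1$, then both rays of $\partial K(X)$ are rational.
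\end{thm}

\begin{proof}
Suppose that $t$ is irrational. As $h^0(-K_Z)>1$, the line bundle $-K_Z|X\equiv3(D-(t-1)H)$ has a non-zero section. Hence $t<1$ by Lemma \ref{outside}(i).

Let $0<t<1$. Choose $(1,b)\in\Lambda$ such that $\delta:=t-b$ lies in $(0,1)$. Then $-q(1,b)=9\delta(2t+1-\delta)$, and so
$$0<-q(1,b)<9\delta(3-\delta)<18.$$
This contradicts (\ref{key}), whose right-hand side exceeds $18$.

Let $-\frac12<t<0$. Then $0<\gamma<\frac94$, and $\gamma\equiv c^2\pmod3$ forces $\gamma=1$ and $3\nmid c$. So $\Lambda$ contains $(1,-\frac13)$ or $(1,-\frac23)$. At both points $q=-1$. This again contradicts (\ref{key}), whose right-hand side now exceeds $18-\frac{27}4$.
\end{proof}

\begin{example}
The last bundle to be excluded in \cite{k1} is $\cE=S^2(T_{\PP^2}(-1))$, with $c=3$ and $\gamma=-9$. An irrational $t$ would equal $\frac12(\sqrt5-1)$. The Fibonacci pairs $(2,1),(5,3),(13,8),\dots$ all have $q=-9$, and their slopes $b/a$ increase to this number. By (\ref{rr}) they have $\chi=3b>0$. The first of them is the class of $\cO_X(2)-\pi^*h$, for which K\"uhnel finds three sections by decomposing $S^2\cE$.
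\end{example}

The assumption $h^0(-K_Z)>1$ served only to exclude $t>1$. The bound $\gamma\ge-27$ can take its place.

\begin{thm}\label{ratall}
Theorem \ref{rat} remains true without the assumption $h^0(-K_Z)>1$.
\end{thm}

\begin{proof}
By the preceding proof it remains to exclude an irrational $t>1$. From $\gamma=-9t(t+1)\ge-27$ we get $\gamma<-18$ and $t<\frac43$. So the right-hand side of (\ref{key}) exceeds $14$. Since $\gamma\equiv c^2\pmod 3$, the following table lists all possible values of $\gamma$. Where two points are given, the first lies in $\Lambda$ if $c\equiv1$ and the second if $c\equiv2\pmod3$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$\gamma$ & $(a,b)\in\Lambda$ & $q(a,b)$\\
\hline
$-21,\ -24,\ -27$ & $(1,1)$ & $\gamma+18$\\
$-20,\ -23$ & $(1,-\frac53)$ or $(1,\frac23)$ & $\gamma+10$\\
$-26$ & $(2,-\frac{13}3)$ or $(2,\frac73)$ & $-13$\\
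\hline
\end{tabular}
\end{center}
In every row $0<-q(a,b)\le13$, contrary to (\ref{key}).
\end{proof}

\subsection{The second Chern class}

The same coordinates show that these threefolds satisfy the hypothesis of Wilson's conjecture.

\begin{thm}[K\"uhnel]\label{c2}
The class $c_2(X)$ is positive on $\overline{K(X)}\setminus\{0\}$.
\end{thm}

\begin{proof}
We have $H.c_2(X)=36$ and $D.c_2(X)=36+2\gamma+36t$. If $t\ge2$, the latter is positive because $\gamma\ge-27$. If $-\frac12\le t<2$, we use $D^3\ge0$, that is, $\gamma\ge-9t(t+1)$, and obtain
$$D.c_2(X)\ge18(2-t)(1+t)>0.\qedhere$$
\end{proof}

\end{document}
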